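\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rad}{\mathfrak{r}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ima}{\operatorname{Im}}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill$\square$\medskip}

\begin{document}
\title{Locally homogeneous real algebraic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a closed locally homogeneous Riemannian manifold with a real algebraic metric has virtually nilpotent fundamental group, and we determine the closed locally symmetric spaces and the three-dimensional geometries that are algebraic. We also prove Chern's conjecture on affine manifolds for algebraic connections.
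\end{abstract}

\let\thefootnote\relax\footnote{2020 Mathematics Subject Classification. Primary 53C30, 14P20. Secondary 53C43, 57R20.}

\section{Introduction}

A closed Riemannian manifold is \emph{algebraic} if polynomial equations and inequalities suffice to describe both the manifold and its metric. In precise terms, it must be isometric to a compact Nash manifold with a Nash metric, that is, to a smooth semialgebraic submanifold $M\subset\R^N$ with a metric whose graph is semialgebraic. The basic examples are the compact nonsingular real algebraic subsets of Euclidean space with their induced metrics.

By the theorem of Nash and Tognoli (see \cite{bcr}, Chapter 14), every closed manifold is diffeomorphic to such a subset. Jaoui \cite{ja} showed that the induced metric can be taken arbitrarily $C^\infty$-close to a given one. Hence no open condition on a metric, such as negative curvature, is an obstruction to being algebraic. This leaves the question of which distinguished metrics are exactly algebraic, the first case being that of locally homogeneous ones. Local homogeneity of Nash metrics was characterized in terms of curvature by Yamato \cite{ya}. The question, however, is global: the Poincar\'e metric is rational in the usual coordinates, but the polynomial description has to close up on a compact quotient.

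A similar question arises for flat connections. Chern's conjecture states that a closed affine manifold has vanishing Euler characteristic. It is known for complete manifolds \cite{ks} and for those with a parallel volume form \cite{kl}, among other cases. Flatness alone is not enough in the smooth category, for Milnor \cite{mi} found flat bundles with nonzero Euler number, and Smillie \cite{sm} found flat tangent bundles with this property.

In this paper we prove that the fundamental group of an algebraic closed locally homogeneous manifold is virtually nilpotent (see Theorem \ref{main} below). It follows that a closed locally symmetric space is algebraic if and only if its sectional curvature is nonnegative, and that exactly four of Thurston's eight geometries have an algebraic closed model. One of the four is Nil, so ``nilpotent'' cannot be replaced by ``abelian''. The models are constructed in Section 3. We also show that flat Nash vector bundles have torsion Euler class (Theorem \ref{euler}), which gives Chern's conjecture for Nash connections, even with torsion. We do not decide which nilmanifolds are algebraic in general, and Chern's conjecture for arbitrary smooth connections is not settled here.

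The proofs take place on a complexification of the manifold, where we use the pluriharmonic metrics of Jost--Zuo \cite{jz} and Mochizuki \cite{mo} and a theorem of Budur and Wang \cite{bw}. The commutation relation satisfied by pluriharmonic maps is due to Sampson \cite{sa}. It was used by Carlson and Toledo \cite{ct} to bound the rank of harmonic maps of K\"ahler manifolds, and by Reznikov \cite{re} to show that volume classes of flat bundles vanish on them. Real structures on Higgs bundles have been studied in \cite{bs}, among other places. On a complex variety the commutation relation does not force the Euler class to vanish. The point of Lemma \ref{real} below is that along the real locus it becomes a relation between real endomorphisms, which is much more restrictive.

\section{Preliminaries}

All manifolds are assumed to be connected. A map between Nash manifolds is \emph{Nash} if it is smooth and has a semialgebraic graph. Such maps are real analytic. The class is closed under composition and differentiation, and tangent bundles of Nash manifolds are Nash, so one can speak of Nash tensor fields. A Nash vector bundle is the image of a matrix $Q=Q^2$ of Nash functions. A Nash connection on it has the form $De=Q\,de+Ae$, where $A=QAQ$ is a matrix of Nash $1$-forms. We refer to \cite{bcr} for these notions.

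\subsection{Complexification}

\begin{lemma}\label{cx}
Let $P$ be a compact Nash manifold, on which finitely many Nash differential forms are given. Then there is a smooth irreducible quasi-projective complex variety $V$, defined over $\R$, with conjugation $\sigma$, such that $P$ is a component of the fixed point set of $\sigma$ and the given forms extend to regular forms on $V$ defined over $\R$. Every polynomial identity between the forms and their differentials that holds on $P$ also holds on $V$.
\end{lemma}

\begin{proof}
Write each form as $\sum f_I\,dx_I$, where the $x_i$ are the ambient coordinates and the $f_I$ are Nash functions. By the theorem of Artin and Mazur (\cite{bcr}, Theorem 8.4.4), $P$ is Nash diffeomorphic to an open subset of a nonsingular irreducible real algebraic set, in such a way that the $x_i$ and $f_I$ become polynomials. Since $P$ is compact, it is a component of that set. Let $V$ be the smooth locus of the complex Zariski closure. As $V$ is connected and $P$ is totally real of maximal dimension, a holomorphic form on $V$ whose pull-back to $P$ vanishes is zero.
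\end{proof}

\subsection{The bundle of adapted frames}

\begin{lemma}\label{frames}
Let $M$ be a compact Nash manifold with a locally homogeneous Nash metric. Then there are a simply connected Lie group $G$, a discrete cocompact subgroup $\Lambda\subset G$ and a Nash structure on $P=\Lambda\backslash G$ for which all left-invariant forms are Nash. Moreover, a subgroup of finite index of $\pi_1(M)$ is a quotient of $\Lambda$.
\end{lemma}

\begin{proof}
The universal cover $\tilde M$ is homogeneous \cite{si}. Let $I$ be its isometry group. The orthonormal frame bundle $OM$ is Nash, and so are the canonical form, the Levi-Civita connection form and the components of all the tensors $\nabla^jR$. Fix a frame $u$, and let $P_k\subset OM$ be the semialgebraic set of frames in which $R,\ldots,\nabla^kR$ have the same components as in $u$. By local homogeneity, $P_k$ is a principal subbundle whose structure group is a closed subgroup of $O(n)$. A decreasing sequence of such subgroups is stationary. Therefore, for large $k$, the set $P_k$ consists of the frames in which all the $\nabla^jR$ have the same components as in $u$. The metric being analytic, these are the images of $u$ under local isometries. Hence $P_k=\pi_1(M)\backslash I$.

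The components of the canonical and connection forms are invariant under $I$ and span every cotangent space. Thus their restrictions span the left-invariant $1$-forms of $I$. Let $P$ be the component of $P_k$ through $u$, and let $G$ be the universal cover of the identity component of $I$. Then $P=\Lambda\backslash G$ with $\Lambda=\pi_1(P)$. The last assertion holds because $P\to M$ is a bundle with compact fibres.
\end{proof}

\subsection{Pluriharmonic metrics}

Let $V$ be as in Lemma \ref{cx}, and fix a compactification of $V$ by a normal crossing divisor, defined over $\R$. A Hermitian metric $h$ on a flat complex vector bundle $(E,D)$ over $V$ determines a decomposition
$$D=\nabla+\Psi,\qquad \Psi=\theta+\theta^*,$$
where $\nabla$ is a metric connection, $\Psi$ is a $1$-form with values in the self-adjoint endomorphisms, and the \emph{Higgs field} $\theta$ is its $(1,0)$-part. The metric is \emph{pluriharmonic} if $(\nabla^{0,1}+\theta)^2=0$. In particular, it then satisfies
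\begin{equation}\label{comm}
\theta\wedge\theta=0.
\end{equation}
We call a pluriharmonic metric \emph{admissible} if it is tame and pure imaginary in the sense of \cite{mo}. This means that $\theta$ extends with logarithmic poles along the divisor, and that its residues have purely imaginary eigenvalues. Direct sums, duals and tensor products of admissible metrics are admissible.

The following result is due to Mochizuki, who refined the work of Jost and Zuo \cite{jz}. Part $(i)$ is contained in Theorem 1.1 of \cite{mo}. Part $(ii)$ is the form in which the semisimplicity of such bundles is proved in Section 3 of that paper.

\begin{proposition}\label{moch}
$(i)$ A simple flat bundle over $V$ has an admissible metric, which is unique up to a constant factor.

\noindent$(ii)$ With respect to an admissible metric, the orthogonal complement of a flat subbundle is flat.
\end{proposition}

As a consequence, \emph{the Higgs field of an admissible metric annihilates every flat section}. Indeed, by $(ii)$ a nonzero flat section spans a trivial line bundle that splits off orthogonally. The induced metric is admissible, so it is constant by $(i)$, and its Higgs field vanishes.

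\subsection{Local systems of rank one}

By Theorem 1.1 of \cite{bw}, for all $j$ and $m$ the set
$$\{\chi\in \operatorname{Hom}(\pi_1(V),\C^*):\ \dim H^j(V,\C_\chi)\geq m\}$$
is a finite union of torsion translates of subtori. We use this in the following way.

\begin{lemma}\label{deform}
Let $\alpha$ be a closed complex $1$-form on $V$ with real part $\beta$, and set $d_s=d+(\alpha+s\beta)\wedge$. If $c$ is a form with $d_0c=0$, then there are forms $c_s$, depending continuously on $s>-1$, such that $d_sc_s=0$ and $c_0-c$ is $d_0$-exact.
\end{lemma}

\begin{proof}
The operator $d_s$ computes the cohomology of the local system whose monodromy along a loop $\delta$ is
$$\chi_s(\delta)=\exp\Big(-\int_\delta\alpha-s\int_\delta\beta\Big).$$
A torsion translate of a subtorus is defined by equations $\chi(\delta)=\zeta$, where $\zeta$ is a root of unity. For $s>-1$, the equation $\chi_s(\delta)=\zeta$ holds if and only if $\int_\delta\beta=0$ and $\chi_0(\delta)=\zeta$, a condition that does not involve $s$. Hence the Betti numbers of $d_s$ are independent of $s>-1$.

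Since $V$ is the interior of a compact manifold with boundary, it has a finite open cover whose nonempty intersections are contractible. On its members write $\alpha=da_i$ and $\beta=db_i$, and trivialize the local system by $e^{-a_i-sb_i}$. Its \v Cech complex becomes a fixed finite dimensional graded space with a differential that is continuous in $s$. The differentials have constant rank, because the Betti numbers are constant, so the cocycles form a vector bundle over $(-1,\infty)$. Thus a \v Cech cocycle representing $c$ extends to a continuous family of cocycles. A fixed partition of unity gives the usual quasi-isomorphism from the \v Cech complex to the de Rham complex. It is continuous in $s$, and it turns this family into the forms $c_s$.
\end{proof}

\section{Algebraic metrics on locally symmetric spaces and on a Heisenberg manifold}

This section contains the constructions that give the existence statements of Theorem \ref{main}.

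\begin{example}\label{ex1}{\em
Every closed locally symmetric space $M$ of nonnegative sectional curvature is algebraic.

Write $M=\Gamma\backslash(\R^k\times N)$, where $N$ is a compact simply connected symmetric space. The group $\Gamma$ projects with finite kernel onto a crystallographic group of $\R^k$. Hence it has a normal subgroup $\Gamma_0$ of finite index that can be identified with a lattice of $\R^k$ and acts by
$$(x,y)\mapsto(x+\lambda,\phi(\lambda)y),\qquad\lambda\in\Gamma_0.$$
After replacing $\Gamma_0$ by a multiple, $\phi$ takes values in the identity component $T$ of the closure of its image, which is a torus. If $(x,y)\mapsto(Ax+b,\psi y)$ is an element of $\Gamma$, then $\phi(A\lambda)=\psi\phi(\lambda)\psi^{-1}$, and $\psi$ normalizes $T$.

Choose a linear map $\xi_0$ from $\R^k$ to the Lie algebra of $T$ such that $\exp\xi_0=\phi$ on $\Gamma_0$. Each map $\operatorname{Ad}(\psi)^{-1}\xi_0A$ has the same property. Their average $\xi$ over the finite group $\Gamma/\Gamma_0$, of order $m$, satisfies $\xi A=\operatorname{Ad}(\psi)\xi$, and $\exp\xi=\phi$ on $m\Gamma_0$. Replace $\Gamma_0$ by $m\Gamma_0$ and set $z=e^{-\xi(x)}y$. In these coordinates the metric is
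\begin{equation}\label{twist}
|dx|^2+|dz+\xi(dx)z|^2,
\end{equation}
and the above element of $\Gamma$ acts by $(x,z)\mapsto(Ax+b,e^{-\xi(b)}\psi z)$. In particular, $\Gamma_0$ acts trivially on $z$.

Regard $\R^k/\Gamma_0$ as a product of unit circles, so that its affine automorphisms and the forms $dx_j$ are Nash. Embed $N$ as an orbit in an orthogonal representation of its isometry group. Compact linear groups are algebraic, hence $N$, its metric, its isometries and its Killing fields are Nash. Therefore (\ref{twist}) is a Nash metric on $(\R^k/\Gamma_0)\times N$, on which $\Gamma/\Gamma_0$ acts freely by Nash isometries. The quotient is $M$. It is a Nash manifold, as one sees by embedding the product equivariantly in a representation of $\Gamma/\Gamma_0$ and applying generators of the invariant polynomials.}
\end{example}

\begin{example}\label{ex2}{\em
There is a compact quotient of the three-dimensional Heisenberg group on which all left-invariant metrics are algebraic.

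The function $\vartheta(z)=\sum_{n\in\Z}e^{-\pi n^2+2\pi inz}$ vanishes exactly on $\frac{1+i}{2}+\Z[i]$ and satisfies
$$\vartheta(z+1)=\vartheta(z),\qquad\vartheta(z+i)=e^{\pi-2\pi iz}\vartheta(z),\qquad\vartheta(iy)=e^{\pi y^2}\vartheta(y).$$
Hence $L=\vartheta'/\vartheta$ is real and regular on $\R$, and
\begin{equation}\label{L}
L(z+1)=L(z),\quad L(z+i)=L(z)-2\pi i,\quad L(iy)=-i\big(2\pi y+L(y)\big).
\end{equation}
Let ${\cal E}=\C/\Z[i]$, with Weierstrass function $\wp$. Identify $C=\R/\Z$ with the oval of a plane cubic by $x\mapsto(\wp,\wp')(x+i/2)$, and let $(x,y)$ be the coordinates of $T=C\times C$. Then $dx$ and $dy$ are Nash. A meromorphic function on ${\cal E}\times{\cal E}$ is rational, so its restriction to $T$ is semialgebraic.

Set $z=x+iy$ and $\psi=(\psi_1,\psi_2)=(\vartheta(z)^2,\vartheta(z+\frac12)^2)$. The two components have no common zero and their quotient is elliptic. Thus $[\psi]\colon T\to\C P^1$ is a Nash map, and the pull-back of the Hopf fibration,
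$$N=\{(x,y,w)\in T\times\Sf^3:\ w\in\C\psi\},$$
is a compact Nash manifold. Writing $w=e^{it}\psi/|\psi|$, we have the Nash form
$$\eta=\Ima\sum\bar w_j\,dw_j=dt+\Ima\Big(|\psi|^{-2}\sum\bar\psi_j\psi_j'\,dz\Big).$$
The smooth function $B=|\psi|^{-2}\sum\bar\psi_j\psi_j'-2L(x)-2L(iy)$ can be written, away from the zeros of the $\psi_j$, as
$$B=\sum|w_j|^2\Big(\frac{\psi_j'}{\psi_j}(x+iy)-2L(x)-2L(iy)\Big).$$
By (\ref{L}), the expressions in parentheses are meromorphic functions on ${\cal E}\times{\cal E}$. Hence $B$ is Nash, and so is
$$\gamma_0=\eta-\Ima(B\,dz)=dt+2L(x)\,dy-2\big(2\pi y+L(y)\big)dx.$$
Its differential is $2(L'(x)+L'(y)+2\pi)\,dx\wedge dy$.

Again by (\ref{L}), the functions $L'(y)$ and $U=L(x+y)-L(x)-L(y)$ are Nash, and
$$d\big(U\,(dx+dy)\big)=\big(L'(y)-L'(x)\big)\,dx\wedge dy.$$
By the Weierstrass approximation theorem, there is a Nash function $f$ on $C$ with $|f'-L'|<\pi$. Then
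$$\alpha_1=dx,\qquad\alpha_2=4\big(\pi+L'(y)-f'(y)\big)dy,\qquad\gamma=\gamma_0+2U(dx+dy)+4f(y)\,dx$$
form a Nash coframe of $N$, and
$$d\alpha_1=0,\qquad d\alpha_2=0,\qquad d\gamma=\alpha_1\wedge\alpha_2.$$
These are the structure equations of the Heisenberg group. Hence $N$ is a quotient of that group by a lattice, and every left-invariant metric, having constant coefficients in this coframe, is Nash.}
\end{example}

\section{The main step}

Let $P$, $V$ and $\sigma$ be as in Lemma \ref{cx}. A \emph{real structure} on a flat bundle $(E,D)$ over $V$ is an antilinear involution $\tau$ of $E$ that covers $\sigma$ and preserves $D$. Its fixed vectors over $P$ form a flat real vector bundle $E_\R$.

\begin{lemma}\label{real}
Assume that $E$ is simple, or that $E=F\oplus\tau F$ for a simple flat subbundle $F$. Then $E$ has an admissible metric that restricts to a Euclidean metric on $E_\R$ and has the following property. For each $p\in P$, the endomorphisms $\theta(v)$, $v\in T_pP$, preserve $E_\R$ and commute with each other. In particular, on $E_\R$ we have
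\begin{equation}\label{psi}
\Psi(v)=\theta(v)+\theta(v)^t.
\end{equation}
\end{lemma}

\begin{proof}
Given an admissible metric $h$, set $h^\tau(e,e')=\overline{h(\tau e,\tau e')}$. Since $\sigma$ is antiholomorphic and $\tau$ is antilinear, $h^\tau$ is pluriharmonic with Higgs field
\begin{equation}\label{thetatau}
v\mapsto\tau\,\theta(\sigma_*v)\,\tau.
\end{equation}
The eigenvalues of its residues are the conjugates of those of $\theta$, so $h^\tau$ is admissible.

If $E$ is simple, Proposition \ref{moch} gives an admissible $h$ and a constant $a>0$ with $h^\tau=ah$. As $\tau^2=1$, we have $a=1$. In the other case, take an admissible metric on $F$, transfer it to $\tau F$ by the same formula, and declare the two summands orthogonal. Either way $h^\tau=h$, so $h$ is real on $E_\R$ and (\ref{thetatau}) coincides with $\theta$.

For $v$ tangent to $P$ we have $\sigma_*v=v$. Hence $\theta(v)$ commutes with $\tau$, that is, it preserves $E_\R$. The remaining assertions follow from (\ref{comm}) and $\Psi=\theta+\theta^*$.
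\end{proof}

In the next two lemmas, $P=\Lambda\backslash G$ is as in Lemma \ref{frames}, $\g$ is the Lie algebra of $G$, and $V$ is a complexification of $P$ to which the left-invariant forms extend. Since $G$ has a lattice, it is unimodular.

\begin{lemma}\label{levi}
The Lie algebra $\g$ has no noncompact simple quotient.
\end{lemma}

\begin{proof}
Suppose that $\s$ is such a quotient. Let $S\subset GL(\s)$ be its adjoint group and $\rho\colon G\to S$ the projection. The form $\omega=\rho^{-1}d\rho$ is left-invariant and takes values in $\ad\s$. By Lemma \ref{cx}, $D=d+\omega$ is a flat connection on $E=V\times\s_\C$, with the real structure given by conjugation. Over $G$, its flat sections are $g\mapsto\rho(g)^{-1}x$ with $x\in\s_\C$, so its monodromy on $P$ is $\rho|_\Lambda$.

The closure of $\rho(\Lambda)$ has finite invariant covolume in $S$. By the Borel density theorem \cite{bo}, the subspaces of $\s_\C$ invariant under $\rho(\Lambda)$ are the ideals. Hence $E$ is simple if $\s_\C$ is simple. Otherwise $\s_\C=\mathfrak f\oplus\bar{\mathfrak f}$ with $\mathfrak f$ a simple ideal, and $E=F\oplus\tau F$, where $F=V\times\mathfrak f$ is a simple flat bundle. Let $h$ be given by Lemma \ref{real}.

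The Lie bracket is a flat section of $\operatorname{Hom}(E\otimes E,E)$, so it is annihilated by the Higgs field. This says that every $\theta(v)$ is a derivation. Since all derivations of $\s$ are inner, $\theta(T_pP)$ is an abelian subalgebra of $\ad\s$ for each $p\in P$.

Lift $h$ and $\theta$ to $G$, and define an inner product on $\s$ by
$$H_g(x,y)=h_g\big(\rho(g)^{-1}x,\rho(g)^{-1}y\big).$$
For the natural action of $S$ on inner products, $H_{\lambda g}=\rho(\lambda)H_g$ for all $\lambda\in\Lambda$. A flat section $e$ satisfies $\nabla e=-\Psi e$. Therefore (\ref{psi}) gives
$$dH(v)(x,y)=-H_g(Z_vx,y)-H_g(x,Z_vy),\qquad Z_v=2\rho(g)\theta(v)\rho(g)^{-1},$$
for $v\in T_gG$. In other words, $dH(v)$ is the value at $H_g$ of the vector field generated by $Z_v\in\ad\s$. Integrating along curves of $G$, we see that $H$ takes values in a single orbit of $S$. The stabilizer of a point of this orbit is compact, so it lies in a maximal compact subgroup $K$. Projecting to the symmetric space $X=S/K$, we obtain a smooth $\Lambda$-equivariant map $f\colon G\to X$ such that
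\begin{equation}\label{abel}
df(T_gG)=\{Z(f(g)):\ Z\in\mathfrak a_g\},
\end{equation}
where $\mathfrak a_g=\{Z_v: v\in T_gG\}$ is an abelian algebra of Killing fields of $X$.

We claim that $f$ is onto. Let $o=K\in X$. The distance between $f(g)$ and $\rho(g)o$ is $\Lambda$-invariant, hence bounded. The bundle $G\to X$, $g\mapsto\rho(g)o$, has a continuous section $\varsigma$, because $X$ is contractible. Then $f\circ\varsigma$ lies at bounded distance from the identity of the Hadamard manifold $X$. The geodesic homotopy between the two maps is proper, so $f\circ\varsigma$ has degree one. This proves the claim.

By Sard's theorem, $df$ is surjective at some point. In view of (\ref{abel}), an open subset of $X$ has a frame of commuting Killing fields. Their inner products are constant, so that subset is flat, which is a contradiction.
\end{proof}

\begin{lemma}\label{radical}
If $\xi$ belongs to the radical $\rad$ of $\g$, then all eigenvalues of $\ad\xi$ are purely imaginary.
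\end{lemma}

\begin{proof}
Suppose otherwise. For $\mu\in\R$, let $\g_\mu\subset\g$ be the sum of the generalized eigenspaces of $\ad\xi$ whose eigenvalues have real part $\mu$. Then $[\g_\mu,\g_\nu]\subset\g_{\mu+\nu}$ and $\xi\in\g_0$. For $\mu\neq0$, the space $\g_\mu$ lies in $[\g,\rad]$, hence in the nilradical. Write $\g=\g_-\oplus\g_0\oplus\g_+$ according to the sign of $\mu$. By unimodularity,
$$w:=\tr(\ad\xi|_{\g_+})=-\tr(\ad\xi|_{\g_-\oplus\g_0})>0.$$
Assign the weight $\mu$ to $\g_\mu^*\subset\g^*$. The exterior derivative of left-invariant forms preserves weights, and the extreme weights in $\bigwedge\g^*$ are $\pm w$. Let $c$ and $\gamma$ be nonzero forms of top degree in $\bigwedge\g_+^*$ and $\bigwedge(\g_-\oplus\g_0)^*$, respectively. Then $c\wedge\gamma$ is a volume form, so
\begin{equation}\label{vol}
\int_Pc\wedge\gamma\neq0.
\end{equation}

The forms of weight $w$ are those in $(\bigwedge\g_0^*)\wedge c$. Hence
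\begin{equation}\label{dc}
dc+\alpha\wedge c=0
\end{equation}
for some $\alpha\in\g_0^*$. Contracting with $Y\in\g_0$ gives $\alpha(Y)=\tr(\ad Y|_{\g_+})$. In particular, $\alpha(\xi)=w$. This trace vanishes on $[\g_0,\g_0]$. It also vanishes on $[\g_\mu,\g_{-\mu}]$ for $\mu\neq0$, because that space lies in the nilradical. Therefore $d\alpha=0$.

The form $\gamma$ has the largest degree among the forms of weight $-w$, so $d\gamma=0$ and $\alpha\wedge\gamma=0$. Its Lie derivative along $\xi$ is $w\gamma$. It follows that $\gamma'=w^{-1}i_\xi\gamma$ satisfies
\begin{equation}\label{gp}
d\gamma'=\gamma=\alpha\wedge\gamma'.
\end{equation}

Now extend $\alpha$ and $c$ to $V$, where $d\alpha=0$ and (\ref{dc}) still hold, and let $c_s$ be given by Lemma \ref{deform}. On $P$ the form $\alpha$ is real, so there $dc_s=-(1+s)\alpha\wedge c_s$. If $k$ is the degree of $c$, then (\ref{gp}) yields
$$d(c_s\wedge\gamma')=(-1)^{k+1}s\,c_s\wedge\gamma.$$
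Thus $\int_Pc_s\wedge\gamma=0$ for $s\neq0$, and by continuity also for $s=0$. On the other hand, $c_0-c=db+\alpha\wedge b$ for some form $b$, and on $P$ we have $(db+\alpha\wedge b)\wedge\gamma=d(b\wedge\gamma)$. Hence $\int_Pc\wedge\gamma=0$, in contradiction with (\ref{vol}).
\end{proof}

\section{The main results}

The preceding lemmas and the examples of Section 3 combine as follows.

\begin{theorem}\label{main}
$(i)$ If a closed locally homogeneous Riemannian manifold is algebraic, then its fundamental group is virtually nilpotent.

\noindent$(ii)$ A closed locally symmetric space is algebraic if and only if its sectional curvature is nonnegative.

\noindent$(iii)$ Among the eight Thurston geometries, those that have an algebraic closed model are exactly $\Sf^3$, $\Sf^2\times\R$, $\R^3$ and {\rm Nil}.
\end{theorem}

\begin{proof}
Let $G$ and $\Lambda$ be given by Lemma \ref{frames}, and let $\g=\mathfrak k\ltimes\rad$ be a Levi decomposition. By Lemma \ref{levi}, $\mathfrak k$ is compact. The ideal $[\g,\rad]$ acts nilpotently on $\g$, hence trivially on each irreducible subquotient of the adjoint representation. On such a subquotient, $\xi_1\in\mathfrak k$ and $\xi_2\in\rad$ therefore act by commuting operators. Both have purely imaginary eigenvalues, the second one by Lemma \ref{radical}. So $\ad\xi$ has purely imaginary eigenvalues for every $\xi\in\g$. By the theorem of Guivarc'h \cite{gu} and Jenkins \cite{je}, this means that $G$ has polynomial growth. The cocompact lattice $\Lambda$ then has polynomial growth too, and it is virtually nilpotent by Gromov's theorem \cite{gr}. The last assertion of Lemma \ref{frames} gives $(i)$.

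By $(i)$, the universal cover of an algebraic closed locally homogeneous manifold has polynomial volume growth. This excludes every symmetric space with a factor of noncompact type, and together with Example \ref{ex1} it proves $(ii)$. It also excludes $\Hy^3$, $\Hy^2\times\R$, $\widetilde{SL}_2(\R)$ and Sol. The other four geometries occur by Examples \ref{ex1} and \ref{ex2}.
\end{proof}

Our second result only requires Lemma \ref{real}.

\begin{theorem}\label{euler}
Let $E_0$ be an oriented Nash vector bundle of positive rank over a compact Nash manifold $M$. If $E_0$ has a flat Nash connection, then its Euler class is torsion. In particular, a compact Nash manifold of positive dimension whose tangent bundle has a flat Nash connection has vanishing Euler characteristic.
\end{theorem}

\begin{proof}
Apply Lemma \ref{cx}, with $P=M$, to the entries of the matrices $Q$ and $A$ that define the bundle and the connection. We obtain a flat bundle over $V$ with a real structure $\tau$ whose real part over $M$ is $E_0$. Let $E$ be a minimal nonzero flat subbundle invariant under $\tau$. If $F\subset E$ is a simple flat subbundle, then $E=F+\tau F$, and either $F=\tau F$ or $F\cap\tau F=0$. Hence Lemma \ref{real} applies to $E$.

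The bundle $E_\R$ is a direct summand of $E_0$. After passing to a double cover of $M$, which is injective on real cohomology, we may assume that it is oriented. Since the Euler class is multiplicative, it suffices to show that the real Euler class of $E_\R$ vanishes. This is clear if the rank is odd, so let the rank be $2m$.

All forms below are restricted to $M$. The skew-symmetric part of the equation $D^2=0$ shows that the curvature of the metric connection $\nabla$ on $E_\R$ is $\Omega=-\Psi\wedge\Psi$. The $1$-form $\kappa=\theta-\theta^t$ takes values in the skew-symmetric endomorphisms of $E_\R$. By (\ref{comm}) and (\ref{psi}),
$$\Omega=-\theta\wedge\theta^t-\theta^t\wedge\theta=\kappa\wedge\kappa=\tfrac12[\kappa,\kappa].$$
The Jacobi identity then gives $[\kappa,\Omega]=0$. Let $\Pi$ be the symmetric $m$-linear form on $\mathfrak{so}(2m)$ that polarizes the Pfaffian. By its invariance,
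$$2\Pi(\Omega,\ldots,\Omega)=\Pi([\kappa,\kappa],\Omega,\ldots,\Omega)=(m-1)\,\Pi(\kappa,[\kappa,\Omega],\Omega,\ldots,\Omega)=0,$$
where the third expression is absent if $m=1$. Thus the Euler form of $\nabla$ vanishes identically, which proves the first assertion.

The second one follows by taking $E_0=TM$. If $M$ is not orientable, we first pass to its orientation cover, which is the Nash manifold of unit vectors in $\bigwedge^{\dim M}TM$.
\end{proof}

\end{document}
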